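\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\title{On the dimension of sets with small Wiener norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We prove that if a finite set $A$ of integers contains $d$ elements with distinct
subset sums, then $\int_0^1|\sum_{a\in A}e^{2\pi iax}|\,dx\gg\sqrt d$, whatever the
size of $A$. Consequently, an $N$--element set for which this integral is at most
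$K\log N$ has additive dimension $O(K^2\log^2N)$. This is the dimension bound
conjectured by T.~Bloom and B.~Green for the inverse Littlewood problem. It is sharp
in both $K$ and $N$; the previous bound was $O(K^2\log^3N)$. We deduce it from an
inequality valid in every Abelian group: a set of size $N$ and Wiener norm $M$ has
dimension $O(M^2+M\log N)$.
}

\section{Introduction.}

Let $\Gamma$ be a discrete Abelian group, written additively, and let $G$ be its
compact dual group with the Haar probability measure. We regard the elements of
$\Gamma$ as characters of $G$ and write
$\widehat f(\gamma)=\int_G f(x)\overline{\gamma(x)}\,dx$. The {\it spectrum} of $f$
is the support of $\widehat f$. The {\it Wiener norm} of a finite set
$A\subseteq\Gamma$ is
$$
  \|A\|_W=\int_G\Big|\sum_{a\in A}a(x)\Big|\,dx .
$$
For $\Gamma=\Z$ it equals $\int_0^1|\sum_{a\in A}e^{2\pi iax}|\,dx$. Logarithms are
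natural, and the constants in $\ll$ and $O(\cdot)$ are absolute unless a subscript
says otherwise.

A set $\Lambda=\{\lambda_1,\dots,\lambda_d\}\subseteq\Gamma$ is {\it dissociated} if
its $2^d$ subset sums are distinct. Equivalently, $\sum_i\eps_i\lambda_i\ne0$ for every
nonzero $\eps\in\{-1,0,1\}^d$. The {\it dimension} $\dim A$ is the largest size of a
dissociated subset of $A$. If $\Lambda$ is such a subset, then all elements of $A$
have the form $\sum_i\eps_i\lambda_i$, so an upper bound for the dimension is a
structural statement about the whole of $A$.

J.E. Littlewood conjectured that $\|A\|_W\gg\log|A|$ for $A\subseteq\Z$. This was
proved by S.V. Konyagin \cite{K} and by O.C. McGehee, L. Pigno and B. Smith
\cite{MPS}. We quote the version from \cite{MPS}.

\begin{theorem}\label{t:MPS}
Let $A\subseteq\Z$ be a finite nonempty set and $f(x)=\sum_{a\in A}c_ae^{2\pi iax}$,
where $|c_a|\ge1$ for all $a\in A$. Then $\|f\|_1\gg\log|A|$.
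\end{theorem}

The {\it inverse Littlewood problem} asks for the structure of the sets with
$\|A\|_W\le K\log|A|$. Their dimension is controlled by the following dual form of
Rudin's inequality \cite{R}. Estimates of this type appear, for instance, in
\cite{P,KS}, and in B. Bedert's work on sum--free sets \cite{Be}.

\begin{theorem}\label{t:old}
If $A$ is a finite subset of an Abelian group and $|A|\ge2$, then
$$\dim A\ll\|A\|_W^2\log|A| .$$
\end{theorem}

Thus a set of $N$ integers with Wiener norm at most $K\log N$ has dimension
$O(K^2\log^3N)$. T. Bloom and B. Green \cite[\S6]{BG} observed that the dimension of
such a set can have order $\log^2N$: one adds a dissociated set of this size to an
arithmetic progression. They conjectured that this example is extremal.

\begin{conjecture}\label{c:BG}
Let $K>0$, let $N$ be large in terms of $K$, and let $A\subseteq\Z$ satisfy $|A|=N$ and
$\|A\|_W\le K\log N$. Then $\dim A\ll_K\log^2N$.
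\end{conjecture}

This is the first assertion of \cite[Conjecture 6.2]{BG}. The second assertion there,
that $A$ has a subset of size $\gg_KN$ and dimension $\ll_K\log N$, is a separate
question which we do not treat.

Our main result proves Conjecture \ref{c:BG}. It shows that for integers the
logarithm in Theorem \ref{t:old} can be deleted, with no assumption on the norm.

\begin{theorem}\label{t:Z}
Let $A\subseteq\Z$ be a finite set and $f(x)=\sum_{a\in A}c_ae^{2\pi iax}$, where
$|c_a|\ge1$ for all $a\in A$. Then
$$
  \dim A\ll\|f\|_1^2 .
$$
In particular, if $|A|=N$ and $\|A\|_W\le K\log N$, then $\dim A\ll K^2\log^2N$.
\end{theorem}

In a general group the size of $A$ has to play a role, because a finite subgroup has
Wiener norm $1$. It turns out that the logarithm need only be multiplied by the
{\it first} power of the norm.

\begin{theorem}\label{t:general}
Let $\Gamma$ be an Abelian group, $A\subseteq\Gamma$ a finite nonempty set, and
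$f(x)=\sum_{a\in A}c_a\,a(x)$, where $|c_a|\ge1$ for all $a\in A$. Put
$$
  M=\|f\|_1,\qquad h=\log\frac{\|f\|_2}{\|f\|_1}.
$$
Then
$$
  \dim A\le2^{30}M(M+h)\le2^{30}\big(M^2+M\log|A|\big).
$$
\end{theorem}

Both theorems are best possible up to the constants.

The method is the following. The natural test function for bounding $\|f\|_1$ from
below is the sine of a suitably normalized sum of the characters from a dissociated
set $\Lambda\subseteq A$. It fails when $A$ contains many sums of several elements of
$\Lambda$, since these contribute to the higher terms of the Taylor series. We
therefore select the number of summands $k$ for which $A$ is richest in such sums,
and build the test function from the $k$--fold sums that lie in $A$. Products of
sums with no common summands are controlled by the choice of $k$. Products in which
summands cancel are controlled by hypercontractivity: as $\widehat f$ has no small
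nonzero values, an upper bound for the $\ell^2$--norm of a collection of coefficients
is also an upper bound for their number.

In \S\ref{s:sums} we prove the required estimates for sums of elements of a
dissociated set. Theorems \ref{t:Z} and \ref{t:general} are derived in
\S\ref{s:main}. Examples showing their sharpness are given in \S\ref{s:further},
together with an extension to $r$--fold sums and a variant of Chang's theorem.

\section{On sums of distinct elements of a dissociated set.}\label{s:sums}

Let $E=\{-1,0,1\}^d\subseteq\Z^d$. For $\eps\in E$ let $|\eps|$ be the number of its
nonzero coordinates, and put $E_r=\{\eps\in E:|\eps|=r\}$. Let $\T$ be the unit circle
in $\mathbb C$. Integrals over $\T^d$ are taken with respect to the Haar probability
measure, and $z^\eps=z_1^{\eps_1}\cdots z_d^{\eps_d}$.

We use Bonami's inequality \cite{Bo}, see also \cite[Chapter 9]{OD}. (The case of
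complex coefficients follows from the real case by the triangle inequality in
$L^{q/2}$.)

\begin{statement}\label{st:Bonami}
Let $y_1,\dots,y_d$ be independent uniform random signs, let $q\ge2$ be real, and let
$c_S$ be complex numbers indexed by the $r$--element subsets of $\{1,\dots,d\}$. Then
$$
  \Big(\mathbb E\,\Big|\sum_Sc_S\prod_{i\in S}y_i\Big|^q\Big)^{1/q}
  \le(q-1)^{r/2}\Big(\sum_S|c_S|^2\Big)^{1/2}.
$$
\end{statement}

\begin{corollary}\label{c:hyper}
If $Q$ is a function on $\T^d$ with spectrum in $E_r$ and $q\ge2$, then
$\|Q\|_q\le(2q)^{r/2}\|Q\|_2$.
\end{corollary}

\begin{proof}
For fixed $z\in\T^d$ we have $Q(y_1z_1,\dots,y_dz_d)=\sum_Sc_S(z)\prod_{i\in S}y_i$,
where $c_S(z)$ is the sum of $\widehat Q(\eps)z^\eps$ over the $2^r$ vectors $\eps$
with support $S$. By the Cauchy--Schwarz inequality,
$\sum_S|c_S(z)|^2\le2^r\|Q\|_2^2$. Apply Statement \ref{st:Bonami}, raise to the power
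$q$, and integrate over $z$.
\end{proof}

From now on $f$, $A$, $M$ and $h$ are as in Theorem \ref{t:general}, and
$$
  B=M+h .
$$
Since $1\le|c_a|\le M$ for $a\in A$, we have $M\le\|f\|_2\le M|A|^{1/2}$. Hence
\begin{equation}\label{f:basic}
  1\le M\le B,\qquad 0\le h\le\tfrac12\log|A| .
\end{equation}

Let $\Lambda=\{\lambda_1,\dots,\lambda_d\}$ be a dissociated subset of $\Gamma$, not
necessarily contained in $A$, and write $\eps\cdot\lambda=\sum_i\eps_i\lambda_i$. For
$\gamma\in\Gamma$ define a function on $\T^d$ by
\begin{equation}\label{f:F}
  F_\gamma(z)=\sum_{\eps\in E}2^{-|\eps|}\,\widehat f(\gamma+\eps\cdot\lambda)\,z^\eps .
\end{equation}
The next lemma is the classical transference by Riesz products, cf. \cite{R}.

\begin{lemma}\label{l:transfer}
For every $\gamma\in\Gamma$ we have $\|F_\gamma\|_1\le M$. If $q\ge2$ and
$q'=q/(q-1)$, then $\|F_\gamma\|_{q'}\le Me^{2h/q}$.
\end{lemma}

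\begin{proof}
The kernel
$$
  R(x,z)=\prod_{i=1}^d\Big(1+{\rm Re}\,\big(z_i\overline{\lambda_i(x)}\big)\Big)
        =\sum_{\eps\in E}2^{-|\eps|}z^\eps\,\overline{(\eps\cdot\lambda)(x)}
$$
is nonnegative, and $F_\gamma(z)=\int_Gf(x)\overline{\gamma(x)}R(x,z)\,dx$. The integral
of $R$ over $z$ equals $1$. So does its integral over $x$, because $\Lambda$ is
dissociated. By Jensen's inequality, $\|F_\gamma\|_p\le\|f\|_p$ for all $p\ge1$.
Finally, H\"older's inequality gives
$\|f\|_{q'}\le\|f\|_1^{1-2/q}\|f\|_2^{2/q}=Me^{2h/q}$.
\end{proof}

Put
$$
  L_r(\gamma)=|\{\eps\in E_r:\ \gamma+\eps\cdot\lambda\in A\}| .
$$
We bound these numbers by the standard proof of the level--$r$ inequality
\cite[Chapter 9]{OD}. This is where we need {\it all} nonzero coefficients of $f$ to
be large.

\begin{lemma}\label{l:count}
For every $\gamma\in\Gamma$ and every integer $r$ with $1\le r\le B$,
$$
  L_r(\gamma)\le M^2\Big(\frac{128B}{r}\Big)^r .
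$$
\end{lemma}

\begin{proof}
Let $Q$ be the part of the sum (\ref{f:F}) corresponding to $\eps\in E_r$. Then
$\|Q\|_2^2\ge4^{-r}L_r(\gamma)$. Take $q=2B/r\ge2$, so that $2h/q\le r$. By Lemma
\ref{l:transfer} and Corollary \ref{c:hyper},
$$
  \|Q\|_2^2=\int F_\gamma\overline Q\le\|F_\gamma\|_{q'}\|Q\|_q
  \le Me^r(4B/r)^{r/2}\|Q\|_2 .
$$
Thus $L_r(\gamma)\le M^2(16e^2B/r)^r$, and $16e^2<128$.
\end{proof}

Our last lemma concerns the powers of a polynomial with sparse spectrum. Say that
$\eps\in E$ {\it extends} $\delta\in E$ if $\eps_i=\delta_i$ whenever $\delta_i\ne0$.
For $\mathcal S\subseteq E_k$, $k\le d$, and $0\le r\le k$ let
$$
  D_r=D_r(\mathcal S)=\max_{\delta\in E_{k-r}}
      |\{\eps\in\mathcal S:\ \eps\mbox{ extends }\delta\}| .
$$
Note that $D_0\le1$.

\begin{lemma}\label{l:powers}
Let $\mathcal S\subseteq E_k$ and $U(z)=\sum_{\eps\in\mathcal S}z^\eps$. For all integers
$j\ge2$, $n\ge0$ and every $\eps\in E_n$,
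$$
  \widehat{U^j}(\eps)\le n!\sum_{\substack{0\le r_1,\dots,r_j\le k\\ r_1+\dots+r_j=jk-n}}\
  \prod_{s=1}^j\frac{(2j)^{r_s/2}D_{r_s}^{1/2}}{(k-r_s)!}\,.
$$
\end{lemma}

\begin{proof}
The left--hand side counts the solutions of $\eps^{(1)}+\dots+\eps^{(j)}=\eps$ in
$\Z^d$ with all $\eps^{(s)}\in\mathcal S$. Take such a solution. If $\eps_i\ne0$, then
$\eps^{(s)}_i=\eps_i$ for at least one $s$, because all entries lie in $\{-1,0,1\}$.
So the support of $\eps$ can be partitioned into sets $I_1,\dots,I_j$, possibly empty,
in such a way that $\eps^{(s)}$ extends the vector $\delta^{(s)}$ which agrees with
$\eps$ on $I_s$ and vanishes elsewhere.

Fix a partition with $|I_s|=k-r_s$, $0\le r_s\le k$. Since $\sum_s\delta^{(s)}=\eps$,
the equation can be written as $\sum_s(\eps^{(s)}-\delta^{(s)})=0$. Hence the number of
solutions compatible with this partition is
$$
  \int U_1\cdots U_j,\qquad\mbox{where}\quad
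  U_s(z)=\sum_{\xi\in\mathcal S,\ \xi\text{ extends }\delta^{(s)}}z^{\xi-\delta^{(s)}} .
$$
The spectrum of $U_s$ lies in $E_{r_s}$, and $\|U_s\|_2^2\le D_{r_s}$. By H\"older's
inequality and Corollary \ref{c:hyper}, the integral is at most
$$
  \prod_{s=1}^j\|U_s\|_j\le\prod_{s=1}^j(2j)^{r_s/2}D_{r_s}^{1/2}.
$$
There are $n!/\prod_s(k-r_s)!$ partitions with the given sizes of the parts, and the
lemma follows by summation.
\end{proof}

\section{The proof of the main results.}\label{s:main}

We keep the notation of \S\ref{s:sums} and put
$$
  F=F_0,\qquad
  \sigma_n=\sum_{\eps\in E_n}|\widehat F(\eps)|
          =2^{-n}\sum_{\eps\in E_n}|\widehat f(\eps\cdot\lambda)| .
$$
Unlike Lemma \ref{l:count}, the following estimate has the factor $M$ rather than
$M^2$.

\begin{proposition}\label{p:key}
Let $b\ge64B$ be a real number such that $L_1(\gamma)\le2b^2$ for all
$\gamma\in\Gamma$. Then for every integer $n$ with $1\le n\le B$,
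$$
  \sigma_n\le2^{13}M\,n^3\,\frac{b^n}{n!}\,.
$$
\end{proposition}

\begin{proof}
Put $m_n=n!\,b^{-n}\sigma_n$ for $n\ge0$. Among the integers $1\le k\le B$ choose one
for which $m_k/k^3$ is largest. We have to show that $m_k\le2^{13}k^3M$, so we may
assume that $m_k\ge M$. Since $m_0=|\widehat f(0)|\le M$, the choice of $k$ gives
\begin{equation}\label{f:extremal}
  m_n\le j^3m_k\qquad\mbox{whenever } j\ge1 \mbox{ and } 0\le n\le jk\le B .
\end{equation}

\medskip
{\it The test function.} Let $\mathcal E=\{\eps\in E_k:\eps\cdot\lambda\in A\}$ and
$$
  P(z)=\frac{k!}{b^k}\sum_{\eps\in\mathcal E}
       \frac{|\widehat F(\eps)|}{\widehat F(\eps)}\,z^{-\eps}.
$$
Then $\int FP=m_k$. Hence one of the real functions ${\rm Re}\,P$, ${\rm Im}\,P$, which
we call $T$, satisfies
\begin{equation}\label{f:linear}
  \Big|\int FT\Big|\ge\frac{m_k}2 .
\end{equation}
Put $\mathcal S=\mathcal E\cup(-\mathcal E)$. The spectrum of $T$ lies in
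$\mathcal S\subseteq E_k$, and its Fourier coefficients are at most $k!/b^k$ in absolute
value. By Lemma \ref{l:count},
\begin{equation}\label{f:T2}
  \|T\|_2\le\|P\|_2=\frac{k!}{b^k}\,L_k(0)^{1/2}
  \le\frac{k!}{b^k}\,M\Big(\frac{128B}k\Big)^{k/2}.
\end{equation}
We shall integrate $F$ against $\sin(\eta T)$ and use Taylor's formula with the
remainder of order $J$, where
$$
  \eta=2^{-10}k^{-3},\qquad J=\max\big\{2,\ \lfloor B/k^2\rfloor+1\big\}.
$$
Since $k\le B$, we have
\begin{equation}\label{f:J}
  B/k^2\le J\le2B/k .
\end{equation}

\medskip
{\it The terms of order $3\le j<J$.} For these $j$ we have $k^2j\le B$, and in
particular $jk\le B$. We claim that
\begin{equation}\label{f:middle}
  \Big|\int FT^j\Big|\le j^3m_k\,(4k^2j)^j .
\end{equation}
Let $U=\sum_{\eps\in\mathcal S}z^\eps$ and $D_r=D_r(\mathcal S)$. Then
$|\widehat{T^j}|\le(k!/b^k)^j\,\widehat{U^j}$ everywhere on $\Z^d$. The spectrum of $F$
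lies in $E$, so Lemma \ref{l:powers} and the identity $n!\,\sigma_n=m_nb^n$ give
\begin{align*}
  \Big|\int FT^j\Big|
  &\le\Big(\frac{k!}{b^k}\Big)^j\,\sum_{n=0}^{jk}\ \sum_{\eps\in E_n}
       |\widehat F(\eps)|\,\widehat{U^j}(-\eps)\\
  &\le\sum_{n=0}^{jk}m_n
      \sum_{\substack{0\le r_1,\dots,r_j\le k\\ r_1+\dots+r_j=jk-n}}\
      \prod_{s=1}^j\frac{k!}{(k-r_s)!\,b^{r_s}}\,(2j)^{r_s/2}D_{r_s}^{1/2}.
\end{align*}
By (\ref{f:extremal}) and the inequality $k!/(k-r)!\le k^r$, the last expression is at
most $j^3m_k\Theta^j$, where
$$
  \Theta=\sum_{r=0}^k\Big(\frac{k\sqrt{2j}}b\Big)^rD_r^{1/2}.
$$

If $\eps\in\mathcal S$ extends $\delta\in E_{k-r}$, then $\xi=\eps-\delta$ lies in $E_r$,
and one of the elements $\pm(\delta\cdot\lambda+\xi\cdot\lambda)$ lies in $A$. Therefore
$D_r\le2\max_\gamma L_r(\gamma)$. The hypothesis of the proposition and Lemma
\ref{l:count} now yield
$$
  D_0\le1,\qquad D_1\le4b^2,\qquad D_r\le2M^2(128B)^r\quad(2\le r\le k).
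$$
The number $\rho=16k\sqrt{jB}/b$ satisfies $\rho\le\frac14\sqrt{k^2j/B}\le\frac14$.
Using $M\le B$, we get
$$
  \Theta\le1+2k\sqrt{2j}+\sqrt2\,M\sum_{r\ge2}\rho^r
  \le1+2kj+2M\rho^2\le1+2kj+k^2j\le4k^2j ,
$$
which proves (\ref{f:middle}).

Since $j^j/j!\le e^j$, $j^3\le3^j$ and $12e<33$, it follows from (\ref{f:middle}) that
\begin{equation}\label{f:middle_sum}
  \sum_{3\le j<J}\frac{\eta^j}{j!}\Big|\int FT^j\Big|
  \le m_k\sum_{j\ge3}(33k^2\eta)^j
  \le2\cdot33^3k^6\eta^3m_k\le\frac{\eta m_k}4 .
\end{equation}

\medskip
{\it The remainder.} Put $q=4B/(kJ)$. By (\ref{f:J}), $q\ge2$. Lemma \ref{l:transfer}
gives $\|F\|_{q'}\le Me^{kJ/2}$. Corollary \ref{c:hyper} and (\ref{f:T2}) give
$$
  \|T\|_{qJ}\le\Big(\frac{8B}k\Big)^{k/2}\|T\|_2
  \le M\,\frac{k!}{k^k}\Big(\frac{32B}b\Big)^k\le2^{-k}M .
$$
As $\sqrt e<2$, we obtain $\int|F||T|^J\le\|F\|_{q'}\|T\|_{qJ}^J\le M^{J+1}$. Also
$M\le B\le k^2J$ by (\ref{f:J}), so
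\begin{equation}\label{f:remainder}
  \frac{\eta^J}{J!}\int|F||T|^J\le M\Big(\frac{e\eta M}J\Big)^J
  \le M(e\eta k^2)^J\le M .
\end{equation}

\medskip
{\it Conclusion.} For real $t$,
$$
  \Big|\sin t-\sum_{j<J,\ j\text{ odd}}(-1)^{(j-1)/2}\frac{t^j}{j!}\Big|
  \le\frac{|t|^J}{J!}\,.
$$
The linear term is present because $J\ge2$. The function $T$ is real, so
$|\sin(\eta T)|\le1$. From $\|F\|_1\le M$ and the estimates (\ref{f:linear}),
(\ref{f:middle_sum}), (\ref{f:remainder}) we find that
$$
  M\ge\Big|\int F\sin(\eta T)\Big|\ge\frac{\eta m_k}2-\frac{\eta m_k}4-M .
$$
Thus $m_k\le8M/\eta=2^{13}k^3M$, as required.
\end{proof}

\begin{proof}[\bf The proof of Theorem \ref{t:general}]
Suppose that $\dim A>2^{30}MB$. Choose a dissociated set $\Lambda\subseteq A$ of size
$d=\lfloor2^{30}MB\rfloor$. Since $MB\ge1$, we have $d>2^{29}MB$. Put $b=2^{15}B$.
Then $d\le b^2$, and hence $L_1(\gamma)\le|E_1|=2d\le2b^2$ for every $\gamma$. All
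$\lambda_i$ lie in $A$, so $\sigma_1\ge d/2$. Proposition \ref{p:key} with $n=1$ gives
$$
  d\le2\sigma_1\le2^{14}Mb=2^{29}MB,
$$
a contradiction. The second inequality of the theorem follows from (\ref{f:basic}).
\end{proof}

\begin{proof}[\bf The proof of Theorem \ref{t:Z}]
We may assume that $A$ is nonempty. By (\ref{f:basic}) and Theorem \ref{t:MPS}, we have
$h\le\frac12\log|A|\ll M$. So Theorem \ref{t:general} gives $\dim A\ll M^2$.
\end{proof}

\section{Examples and further consequences.}\label{s:further}

Theorem \ref{t:Z} and the example of Bloom and Green together determine the largest
possible dimension for given size and Wiener norm. The range below is essentially the
full one, as every set of $N$ integers has $\log N\ll\|A\|_W\le\sqrt N$.

\begin{corollary}\label{c:sharp}
There is an absolute constant $C$ with the following property. If $N\ge2$ and
$C\log N\le X\le\sqrt N$, then
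$$
  X^2\ll\max\{\dim A:\ A\subseteq\Z,\ |A|=N,\ \|A\|_W\le X\}\ll X^2 .
$$
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{t:Z}. For the lower bound let
$d=\lfloor X^2/4\rfloor$, and let $A$ be the union of the dissociated set
$\{1,2,4,\dots,2^{d-1}\}$ and the interval $\{-1,-2,\dots,-(N-d)\}$. The first set has
Wiener norm at most $\sqrt d\le X/2$ by Parseval's identity. The second has Wiener
norm $O(\log N)$, which is at most $X/2$ if $C$ is large.
\end{proof}

\begin{note}\label{n:subspaces}
The term $Mh$ in Theorem \ref{t:general} also has the right order. Let $1\le t\le s$,
let $\Gamma=V_1\oplus\dots\oplus V_t$ with $V_i=(\Z/2\Z)^s$, and let
$A=\bigcup_i(V_i\setminus\{0\})$, $c_a=1$. Subgroups have Wiener norm $1$, so $M\le2t$.
Further, $h\le\frac12\log(t2^s)\le s$. Thus
$$
  \dim A=ts\ge\tfrac16M(M+h).
$$
\end{note}

\begin{note}
In Theorem \ref{t:Z} it would not suffice to assume that the coefficients are large on
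the dissociated subset only. The Riesz product
$2\prod_{i=1}^d(1+\cos(2\pi3^ix))$ has $L^1$--norm $2$, and its coefficients at
$3,3^2,\dots,3^d$ are equal to $1$.
\end{note}

Once Theorem \ref{t:general} is known, the hypothesis of Proposition \ref{p:key} holds
for dissociated sets of any size. This saves a factor $M$ in Lemma \ref{l:count} for
every number of summands.

\begin{theorem}\label{t:levels}
Let $f$, $A$, $M$, $h$ be as in Theorem \ref{t:general}, and let
$\{\lambda_1,\dots,\lambda_d\}\subseteq\Gamma$ be any dissociated set. Then for every
integer $r$ with $1\le r\le M+h$,
$$
  |\{\eps\in E_r:\ \eps\cdot\lambda\in A\}|\le M\Big(\frac{2^{33}(M+h)}r\Big)^r .
$$
\end{theorem}

\begin{proof}
The function $f\overline\gamma$ has spectrum $A-\gamma$ and the same norms as $f$. Put
$b=2^{15}B$. By Theorem \ref{t:general},
$$
  L_1(\gamma)=|(A-\gamma)\cap\Lambda|+|(A-\gamma)\cap(-\Lambda)|
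  \le2\dim(A-\gamma)\le2^{31}MB\le2b^2 .
$$
So Proposition \ref{p:key} applies, and
$L_r(0)\le2^r\sigma_r\le2^{13}Mr^3(2b)^r/r!$. It remains to use $r^3\le3^r$,
$r!\ge(r/e)^r$ and $6e<2^5$.
\end{proof}

For the set of Note \ref{n:subspaces}, with $\Lambda$ a union of bases of the $V_i$,
the quantity in Theorem \ref{t:levels} is at least $t\binom sr$. So for $r\le s$ the
theorem is sharp on this example, up to the value of the constant $2^{33}$.

Finally, let us read Theorem \ref{t:general} from the dual side. Let $G$ be a finite
Abelian group and let $Y\subseteq G$ have density $\delta\in(0,1/2]$. M.--C. Chang
\cite{Ch} proved that the set $\{\gamma:|\widehat{1_Y}(\gamma)|\ge\theta\delta\}$ has
dimension $O(\theta^{-2}\log(1/\delta))$, and B. Green \cite{Gr} showed that this
cannot be improved in general. It can be improved when the remaining coefficients
vanish.

\begin{corollary}
Let $\theta\in(0,1]$, and suppose that every nonzero Fourier coefficient of $1_Y$ is
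at least $\theta\delta$ in absolute value. Then the spectrum of $1_Y$ has dimension at
most
$$
  2^{30}\big(\theta^{-2}+\theta^{-1}\log(1/\delta)\big).
$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:general} to $f=1_Y/(\theta\delta)$, for which $M=1/\theta$ and
$h=\frac12\log(1/\delta)$.
\end{proof}

\end{document}
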